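\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\roman*)}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Universal covers and intermediate curvature]{Homology of the universal cover of $7$-manifolds with positive intermediate curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

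\begin{abstract}
We prove, for $m=2,3,4$, that a closed $7$-manifold whose universal cover has no homology in degrees at least $8-m$ carries no metric of positive $m$-intermediate curvature. This settles the conjecture of Mazurowski--Wang--Yao for all $m\leq4$, including the borderline cases $(n,m)=(7,3)$ and $(7,4)$. For $m=3,4$ the statement fails in every higher dimension. The proof combines the spectral inheritance principle of Chen--Hong with a choice of slice whose weight is bounded from below.
\end{abstract}

\maketitle

\section{Introduction}

Positive curvature limits the size of the universal cover of a closed manifold. If the Ricci curvature is positive, the cover is compact by the Bonnet--Myers theorem. If the scalar curvature is positive, the aspherical conjecture asserts that the cover is not contractible. This is classical in dimension three \cite{GL}. It was proved by Chodosh--Li \cite{CL} in dimensions four and five, and independently by Gromov \cite{Gro} in dimension five. A proof in all dimensions is given in a recent preprint of OpenAI \cite{OAI}.

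Brendle--Hirsch--Johne \cite{BHJ} introduced a family of conditions lying between these two.

\begin{definition}
Let $\{e_1,\dots,e_n\}$ be an orthonormal basis of $T_xM$. The $m$-intermediate curvature of $e_1,\dots,e_m$ is
\[
C_m(e_1,\dots,e_m)=\sum_{p=1}^m\sum_{q=p+1}^n Rm(e_p,e_q,e_p,e_q).
\]
We write $C_m(x)$ for its minimum over all orthonormal bases, and we set $C_0=0$.
\end{definition}

Thus $C_1$ is the least Ricci curvature and $2C_{n-1}$ is the scalar curvature. It is shown in \cite{BHJ} that a closed product $E^{n-m}\times\mathbb T^m$ has no metric with $C_m>0$ when $n\leq7$. Mazurowski--Wang--Yao proposed a common extension of this theorem and the aspherical conjecture.

\begin{conjecture}[\cite{MWY}]\label{conj}
Let $3\leq n\leq7$ and $1\leq m\leq n-1$. Suppose that the universal cover $X$ of a closed manifold $M^n$ satisfies
\begin{equation}\label{acyclic}
H_n(X;\mathbb Z)=H_{n-1}(X;\mathbb Z)=\dots=H_{n-m+1}(X;\mathbb Z)=0.
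\end{equation}
Then $M$ has no metric with $C_m>0$.
\end{conjecture}

They proved this for $n\leq5$, and for $n=6$ with $m\leq4$. Their argument rests on the diameter estimate of Shen--Ye \cite{SY}, and they single out $n=7$, $m\in\{2,3,4\}$ as cases in which they could not verify its hypothesis. We prove the conjecture in these cases.

\begin{theorem}\label{main}
Let $m\in\{2,3,4\}$, and let $M$ be a closed $7$-manifold whose universal cover satisfies \eqref{acyclic}. Then $M$ admits no metric of positive $m$-intermediate curvature.
\end{theorem}

Together with \cite{MWY} and the Bonnet--Myers theorem, this gives Conjecture \ref{conj} for every $m\leq4$. For example, a closed $7$-manifold that fibers over a closed aspherical $4$-manifold has no metric with $C_4>0$, whatever the cohomology of the base. The main cases are $m=3,4$, where the numerical condition of \cite{BHJ} holds with equality. The case $m=2$ is obtained along the way.

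Neither the dimension nor the compactness can be relaxed. For $m=3,4$ and all $n\geq8$, Xu \cite{Xu} found metrics with $C_m>0$ on $\mathbb S^{n-m}\times\mathbb T^m$, whose universal cover satisfies \eqref{acyclic}. For $n=7$ and $m=2,3,4$, there are complete metrics with $C_m\geq1$ on $\mathbb S^{7-m}\times\mathbb T^{m-1}\times\mathbb R$ \cite{Xu,CH2}. These last examples also show that the usual $\mu$-bubble estimates, with constants depending only on the curvature lower bound, are unavailable here.

We now describe the proof. Its starting point is the idea behind the systolic inequality of Chen--Hong \cite{CH1}; see also \cite{CH2}. A spectral lower bound for $C_m$ passes to a weighted minimizer as a spectral lower bound for $C_{m-1}$, and the theorem of Antonelli--Xu \cite{AX} bounds the volume of the last slice. Unlike the diameter estimate, this volume bound holds in the borderline cases. In bounded geometry it controls the diameter as well.

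The volume bound applies only to closed slices, so the difficulty is to produce closed slices in the noncompact manifold $X$. As in \cite{CL}, we take a hypersurface $\Sigma$ crossing a geodesic line and look for a $\mu$-bubble in $\Sigma$ around the crossing points. In the borderline cases the inheritance survives for prescribed mean curvatures of the form $\eta/v$, where $v$ is the weight on $\Sigma$ and $\eta$ varies slowly. Such a function provides a barrier if $v$ is bounded below and is not too large near the line.

The new ingredient is a way to arrange these two bounds. We add a small constant $t$ to the mean curvature of $\Sigma$. The minimizers move monotonically with $t$, and for almost every $t$ their normal velocity solves $\mL v=1$, where $\mL$ is the stability operator. This equation bounds $v$ from below. On the other hand, the minimizers sweep out each region at most once, which bounds $v$ from above near the line for a suitable $t$. When $m=4$ we apply the construction a second time, inside the closed $5$-dimensional slice, to cut that slice into small pieces.

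Several other devices are borrowed. Weighting area and volume by different powers of the same function comes from \cite{AX}. Zhu \cite{Zhu} uses a small prescribed mean curvature to get around a coefficient of the wrong sign. Positive Jacobi fields arising from ordered minimizers are classical, see \cite{HS}, and selecting a parameter at which a monotone function is differentiable is Struwe's trick \cite{Str}. The topological arguments in Section \ref{section4} adapt those of \cite{GL,CL,MWY}.

\vskip.2cm
The case $(n,m)=(7,5)$ is not covered here. There the $5$-dimensional slice inherits a bound only for $C_3$, and we do not know how to fill it. Since $m=n-1$ is the aspherical conjecture, $(7,5)$ is the one case of Conjecture \ref{conj} left after \cite{MWY,OAI} and Theorem \ref{main}.

\vskip.2cm
Section \ref{section2} contains the inheritance theorem and two lemmas on bubbles. In Section \ref{section3} we construct the first two slices. Theorem \ref{main} is proved in Section \ref{section4}.

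\section{Preliminary}\label{section2}

From now on all manifolds other than $M$ are oriented, and homology has integer coefficients unless stated otherwise. A hypersurface $\Sigma$ with unit normal $\nu$ has second fundamental form $A$ and mean curvature $H=\tr A=\operatorname{div}_\Sigma\nu$.

\begin{definition}
Let $N^n$ be a Riemannian manifold with $j\geq0$ smooth positive functions $v_1,\dots,v_j$, called its weights. Put $\rho=v_1\cdots v_j$ and $w=\rho^{1/j}$, with $\rho=w=1$ if $j=0$. For $m\geq0$ and $\lambda>0$, we say that $N$ satisfies $\mC(j,m,\lambda)$ if
\begin{equation}\label{numerical}
n\leq7,\quad n-m\geq3,\quad j+m\geq2,\quad (j+m-1)(n-m-2)\leq n-m,
\end{equation}
and
\begin{equation}\label{condition}
C_m-\Delta\log\rho-\frac12|\nabla\log\rho|^2-\frac12\sum_{i=1}^j|\nabla\log v_i|^2\geq\lambda.
\end{equation}
\end{definition}

The conditions \eqref{numerical} hold for $n=7$, $j=0$, $m\in\{2,3,4\}$, and they are unchanged when $(n,j,m)$ is replaced by $(n-1,j+1,m-1)$. If $j\geq1$, then $\sum_i|\nabla\log v_i|^2\geq|\nabla\log\rho|^2/j$, so \eqref{condition} implies
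\begin{equation}\label{spectral}
-\gamma\Delta u+C_mu\geq\lambda u,\qquad\text{where }\gamma=\frac{2j}{j+1},\quad u=\rho^{1/\gamma}.
\end{equation}
This is the spectral intermediate curvature condition of \cite{CH1}. We keep the individual weights, as in \cite{BHJ}, because the last one will play a special role.

We use the following volume comparison.

\begin{theorem}[\cite{AX}]\label{AXthm}
Let $N^n$ be closed and connected, with $n\geq3$. Suppose that $-\gamma\Delta u+C_1u\geq\lambda u$ for a smooth function $u>0$ and constants $\lambda>0$ and $0\leq\gamma\leq\frac{n-1}{n-2}$. Then
\[
\vol(N)\leq\Big(\frac{n-1}{\lambda}\Big)^{n/2}|\mathbb S^n|.
\]
\end{theorem}

Given a smooth function $h$ on $N$, we consider hypersurfaces satisfying
\begin{equation}\label{EL}
H+\nu(\log\rho)=h.
\end{equation}
The linearization of $H+\nu(\log\rho)-h$ under the normal variation $f\nu$ is
\[
\mL f=-\Delta_\Sigma f-\langle\nabla^\Sigma\log\rho,\nabla^\Sigma f\rangle
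-\big(|A|^2+\Ric(\nu,\nu)-\nabla^2\log\rho(\nu,\nu)+\nu(h)\big)f .
\]
The next result extends the inheritance theorem of \cite{CH1,CH2} to nonzero $h$.

\begin{theorem}\label{inheritance}
Let $N$ satisfy $\mC(j,m,\lambda)$ with $m\geq1$. Let $\Sigma$ satisfy \eqref{EL}, and let $v>0$ be a smooth function on $\Sigma$ with $\mL v\geq0$. Along $\Sigma$ define
\[
e(h)=\begin{cases}
|\nabla h|+|h||A|,&j=0,\\
\min\big\{|\nabla h+h\nabla\log v_j|,\ |\nabla h+h\nabla\log w|\big\},&j\geq1.
\end{cases}
\]
If $e(h)\leq\lambda/2$, then $\Sigma$ with the weights $v_1,\dots,v_j,v$ satisfies $\mC(j+1,m-1,\lambda/2)$.
\end{theorem}

\begin{proof}
Write $\phi=\log\rho$, $y_i=\nu(\log v_i)$ and $x=\sum_iy_i$, so that $H+x=h$. Since $\nabla^2\phi(\nu,\nu)=\Delta_N\phi-\Delta_\Sigma\phi-Hx$, the inequality $\mL v\geq0$ reads
\begin{multline}\label{stab}
-\Delta_\Sigma\log(\rho v)-|\nabla^\Sigma\log v|^2-\langle\nabla^\Sigma\phi,\nabla^\Sigma\log v\rangle\\
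\geq|A|^2+\Ric(\nu,\nu)-\Delta_N\phi+Hx+\nu(h).
\end{multline}
At a given point choose $m-1$ orthonormal vectors realizing $C^\Sigma_{m-1}$. Let $\Pi\subset T\Sigma$ be their orthogonal complement, of dimension $\kappa=n-m$, and let $A_\Pi$ be the restriction of $A$ to $\Pi$. Put $b=\tr A_\Pi$ and $a=H-b$. The Gauss equation gives
\begin{equation}\label{gauss}
C^\Sigma_{m-1}+\Ric(\nu,\nu)\geq C^N_m+\frac12\big(H^2-|A|^2\big)-\frac12\big(b^2-|A_\Pi|^2\big).
\end{equation}
Adding \eqref{condition}, \eqref{stab} and \eqref{gauss}, we obtain
\begin{multline}\label{sum}
C^\Sigma_{m-1}-\Delta_\Sigma\log(\rho v)-\frac12|\nabla^\Sigma\log(\rho v)|^2
-\frac12\sum_i|\nabla^\Sigma\log v_i|^2-\frac12|\nabla^\Sigma\log v|^2\\
\geq\lambda+G+\nu(h),
\end{multline}
where
\[
2G=h^2+|A|^2+|A_\Pi|^2-b^2+\sum_iy_i^2 .
\]
We have $|A|^2\geq|A_\Pi|^2+\frac{a^2}{m-1}$ and $|A_\Pi|^2\geq b^2/\kappa$. If $m=1$, then $a=0$ and the terms containing $a$ are omitted. Since \eqref{numerical} says that $\frac{\kappa-2}{\kappa}\leq\frac1{j+m-1}$,
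\begin{equation}\label{G}
2G\geq h^2+\frac{a^2}{m-1}+\sum_iy_i^2-\frac{b^2}{j+m-1},\qquad -b=a+\sum_iy_i-h.
\end{equation}

If $j=0$, then $m\geq2$, and \eqref{G} gives $G\geq\frac{ha}{m-1}\geq-|h||A|$. If $j\geq1$, then for each $i$ the Cauchy--Schwarz inequality yields
\[
\frac{b^2}{j+m-1}\leq\frac{a^2}{m-1}+\sum_{l\neq i}y_l^2+(y_i-h)^2 .
\]
Hence $G\geq hy_i$ for each $i$. Averaging over $i$ also gives $G\geq h\,\nu(\log w)$. In all cases $G+\nu(h)\geq-e(h)$, and the theorem follows from \eqref{sum}.
\end{proof}

\subsection{Bounded geometry}
We call a complete manifold with weights \emph{bounded} if there are constants $K_0,K_1,\dots$ such that the injectivity radius is at least $1/K_0$ and
\[
|\nabla^kRm|\leq K_k,\qquad|\nabla^{k+1}\log v_i|\leq K_k\qquad\text{for all }k\geq0 .
\]
No bound is placed on the weights themselves. An incomplete manifold is called bounded if it is an open subset of a larger one in which the unit balls around its points are relatively compact and satisfy these bounds. A constant is \emph{uniform} if it depends only on $\lambda$ and the $K_k$. The letters $C$, $c$ and $B_k$ denote positive uniform constants. Whenever we say that a hypersurface of $N$ is bounded, its constants are meant to be uniform in terms of $N$.

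In a complete bounded manifold, balls of radius $r$ have volume at most $Ce^{Cr}$. Moreover, every $1$-Lipschitz function $F$ has a \emph{smoothing}, by which we mean a function $\psi$ with $|\psi-F|\leq1$ and $|\nabla^k\psi|\leq B_k$ for $k\geq1$. One obtains it from a partition of unity subordinate to balls of a small uniform radius.

\begin{lemma}\label{bottom}
\begin{enumerate}
\item No nonempty closed manifold satisfies $\mC(j,0,\lambda)$.
\item A closed connected manifold $S$ satisfying $\mC(j,1,\lambda)$ has $b_1(S)=0$, and its volume is bounded in terms of $\lambda$. If $S$ is a hypersurface with $|H|\leq C$ in a bounded manifold, then its diameter in that manifold is at most a uniform constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), evaluate \eqref{condition} at a minimum point of $\rho$.

For (ii), let $n=\dim S$. The last condition in \eqref{numerical} is $j(n-3)\leq n-1$, which is equivalent to $\frac{2j}{j+1}\leq\frac{n-1}{n-2}$. So \eqref{spectral} and Theorem \ref{AXthm} bound the volume of $S$ and of all its connected finite covers. This forces $b_1(S)=0$. By the monotonicity formula, $S$ has volume at least $c$ in each ambient unit ball centered on $S$. Since $S$ is connected, its diameter is bounded.
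\end{proof}

\subsection{Bubbles}
Let $U$ be a relatively compact open subset of a bounded manifold $N$ of dimension at most $7$. A set $\Omega$ of locally finite perimeter is an \emph{$h$-bubble in $U$} if it minimizes
\[
\mA_h(\Omega)=\int_{\partial^*\Omega\cap\overline U}\rho-\int_{\Omega\cap U}h\rho
\]
among the sets that agree with it outside $U$. By the direct method, there is a minimizer agreeing outside $U$ with any given set of locally finite perimeter. The complement of an $h$-bubble is a $(-h)$-bubble. We always take the representative whose boundary is the support of the perimeter measure. We call $h$ \emph{tame} if $|\nabla^kh|\leq B_k(1+|h|)$ on $U$ for all $k\geq1$.

\begin{lemma}\label{local}
Let $h$ be tame and let $\Omega$ be an $h$-bubble in $U$. There is a uniform constant $H_0$ such that the following hold whenever $B(z,1)\subset U$.
\begin{enumerate}
\item If $z\in\overline\Omega$, then $h(z)\geq-H_0$ and $\vol(\Omega\cap B(z,1))\geq c$.
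\item If $z\in\partial\Omega$, then $|h(z)|\leq H_0$. In a ball of uniform radius around $z$, the set $\Omega$ is the region below the graph of a smooth function whose derivatives of all orders are uniformly bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small uniform $r_0$, let $r\in(r_0/2,r_0)$, and put $B=B(z,r)$. The field $Y=\frac1{2r}\nabla\dist(z,\cdot)^2$ is the unit normal on $\partial B$. In $B$ it satisfies $|Y|\leq1$ and $\operatorname{div}(\rho Y)\leq C\rho$. For almost every such $r$, the divergence theorem on $\Omega\cap B$ gives
\[
0\leq\mA_h(\Omega\setminus B)-\mA_h(\Omega)\leq\int_{\Omega\cap B}(C+h)\rho .
\]
Tameness makes $\operatorname{arsinh}h$ uniformly Lipschitz. So if $H_0$ is large and $h(z)<-H_0$, then $C+h<0$ on $B$, and $\Omega\cap B$ is null. Likewise $B\subset\Omega$ if $h(z)>H_0$.

If $|h(z)|\leq H_0$, then $h$ and its derivatives are uniformly bounded on $B(z,1)$. There $\Omega$ is an almost minimizer of perimeter for the metric $(\rho/\rho(z))^{2/(n-1)}g$, with uniform constants. The volume bound is the density estimate for such sets. Since $n\leq7$, every minimizing hypercone is flat, so the compactness and $\varepsilon$-regularity theorems give a uniform $C^{1,\alpha}$ graph; see \cite[Part III]{Mag}. Schauder estimates for \eqref{EL} bound the higher derivatives.
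\end{proof}

Thus, away from $\partial U$, the hypersurface $\partial\Omega$ is bounded and has area at most $C$ in unit balls. It satisfies \eqref{EL} for the outer normal. The coefficients of $\mL$ are uniformly bounded with all their derivatives, and $\int\rho f\mL f\geq0$ for compactly supported $f$.

The next lemma keeps a bubble from escaping, even in directions where the weight decays.

\begin{lemma}\label{confinement}
Let $h$ be tame, let $\Omega$ be an $h$-bubble in $U$, and let $\tau$ be a smooth function with $|\nabla\tau|\leq C$ and $\Omega\cap\{\tau>0\}\subset U$. Suppose that
\[
h\leq-\varepsilon\Big(1+\frac{w_0}{w}\Big)\qquad\text{on }U\cap\{\tau\geq0\}
\]
for constants $\varepsilon,w_0>0$. Then every $z\in\overline\Omega$ with $B(z,1)\subset U$ satisfies
\[
\tau(z)\leq C(\varepsilon)\log\Big(2+w_0^{-j}\int_{U\cap\{0<\tau<1\}}\rho\Big),
\]
where $C(\varepsilon)$ depends only on $\varepsilon$ and uniform constants.
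\end{lemma}

\begin{proof}
Let $V(r)=\int_{\Omega\cap\{\tau>r\}}\rho$. Compare $\Omega$ with $\Omega\cap\{\tau<r\}$ and use the coarea formula. For almost every $r>0$ this gives
\[
\varepsilon V(r)\leq\int_{\Omega\cap\{\tau=r\}}\rho\leq-CV'(r).
\]
Integrating the first inequality over $(0,1)$ bounds $V(1)$. Since $V$ is nonincreasing, we then get
\begin{equation}\label{decay}
V(r)\leq C\varepsilon^{-1}e^{-\varepsilon(r-1)/C}\int_{U\cap\{0<\tau<1\}}\rho\qquad\text{for }r\geq1 .
\end{equation}
We may assume that $\tau(z)$ is large. Lemma \ref{local}(i) gives $\varepsilon w_0/w(z)\leq H_0$, so $\rho(z)\geq(\varepsilon w_0/H_0)^j$. The volume bound in the same lemma then yields
\[
V(\tau(z)-C)\geq c\,\rho(z)\geq c\,(\varepsilon w_0/H_0)^j.
\]
Comparing this with \eqref{decay} proves the lemma.
\end{proof}

\section{Construction of the slices}\label{section3}

Throughout this section $N$ is complete, connected and bounded, and satisfies $\mC(j,m,\lambda)$ with $m\geq2$. Fix a smooth nondecreasing function $\xi$ with $\xi=0$ on $(-\infty,0]$ and $\xi=1$ on $[1,\infty)$. For a curve $\sigma$ we write $d_\sigma=\dist(\cdot,\sigma)$.

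\begin{proposition}\label{first}
There is a uniform constant $\Lambda$ with the following property. Let $L\geq100$, let $F$ be a $1$-Lipschitz function on $N$, and let $\sigma:[-\Lambda L,\Lambda L]\to N$ be a unit speed curve with $F(\sigma(s))=s$. Then there are a properly embedded hypersurface $\Sigma$ of $\{d_\sigma<L/2\}$ and a smooth function $v$ on $\Sigma$ such that:
\begin{enumerate}
\item $|F|\leq(\Lambda-1)L$ on $\Sigma$, and the intersection number $\Sigma\cdot\sigma$ is $\pm1$;
\item $1\leq v\leq CL\,e^{Cd_\sigma}$;
\item with the weights $v_1,\dots,v_j,v$, the manifold $\Sigma$ is bounded and satisfies $\mC(j+1,m-1,\lambda/2)$. Its mean curvature, and its area in any unit ball of $N$, are at most $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be a smoothing of $F$ having $0$ as a regular value. Put $U=\{d_\sigma<L\}$, $B=B(\sigma(0),3L)$ and $w_0=\inf_Bw$. A point within distance $L$ of $\sigma(s)$ satisfies $|\psi-s|\leq L+1$. Therefore
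\begin{equation}\label{middle}
U\cap\{|\psi|\leq2\}\subset B,\qquad w_0^{-j}\int_B\rho\leq e^{CL},
\end{equation}
with $C$ independent of $\Lambda$.

\vskip.2cm
\textbf{Step 1: a family of bubbles to which Theorem \ref{inheritance} applies.}
\vskip.1cm
Let $\chi(s)=\xi(s)-\xi(-s)$. For $0\leq t\leq\varepsilon\leq1$ define
\[
h_t=t-\varepsilon\chi(\psi)\Big(2+\frac{w_0}{w}\Big).
\]
On $U\cap\{|\psi|\leq1\}$ we have $w_0\leq w$, by \eqref{middle}. Elsewhere $\chi(\psi)$ is locally constant, and
\begin{equation}\label{sign}
\mp h_t\geq\varepsilon\Big(1+\frac{w_0}{w}\Big)\qquad\text{on }\{\pm\psi\geq1\}.
\end{equation}
Hence $h_t$ is tame, with constants independent of $t$, $\varepsilon$, $L$ and $\Lambda$. Let $\Omega_t$ be an $h_t$-bubble in $U$ that agrees with $\{\psi<0\}$ outside $U$.

We claim that $e(h_t)\leq C\varepsilon$ on $\partial\Omega_t\cap\{d_\sigma<L-1\}$. If $j=0$, then $|h_t|+|\nabla h_t|\leq C\varepsilon$, and $|A|\leq C$ by Lemma \ref{local}. If $j\geq1$, the claim follows from
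\[
\nabla h_t+h_t\nabla\log w=\big(t-2\varepsilon\chi(\psi)\big)\nabla\log w-\varepsilon\chi'(\psi)\Big(2+\frac{w_0}{w}\Big)\nabla\psi .
\]
We fix a uniform $\varepsilon$ for which $e(h_t)\leq\lambda/2$.

\vskip.2cm
\textbf{Step 2: each $\partial\Omega_t$ crosses $\sigma$.}
\vskip.1cm
By \eqref{sign}, Lemma \ref{confinement} applies to $\Omega_t$ with $\tau=\psi-1$, and to its complement with $\tau=-\psi-1$. In view of \eqref{middle}, there is a uniform $\Lambda_0$, independent of $\Lambda$, such that within $\{d_\sigma<L-1\}$
\[
\overline{\Omega_t}\subset\{\psi\leq\Lambda_0L\},\qquad\overline{N\setminus\Omega_t}\subset\{\psi\geq-\Lambda_0L\}.
\]
Set $\Lambda=\Lambda_0+2$. Then $\sigma$ starts inside $\Omega_t$ and ends outside it. So (i) holds for $\partial\Omega_t\cap\{d_\sigma<L/2\}$, for every $t\in[0,\varepsilon]$.

\vskip.2cm
\textbf{Step 3: the choice of $t$ and of the weight.}
\vskip.1cm
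For $t<s$, submodularity of perimeter gives
\[
\mA_{h_t}(\Omega_t\cap\Omega_s)+\mA_{h_s}(\Omega_t\cup\Omega_s)\leq\mA_{h_t}(\Omega_t)+\mA_{h_s}(\Omega_s)-(s-t)\int_{\Omega_t\setminus\Omega_s}\rho .
\]
By minimality, $\Omega_t\subset\Omega_s$ up to a null set. Choose a uniform $\beta$ larger than the exponential volume growth rate of $N$. Then
\[
\mu(t)=\int_{\Omega_t\cap U}e^{-\beta d_\sigma}
\]
is nondecreasing, and $0\leq\mu\leq CL$ because $\sigma$ has length $2\Lambda L$. As $\varepsilon$ is uniform, there is $t\in(0,\varepsilon)$ at which $\mu$ is differentiable and $\mu'(t)\leq CL$. Fix this $t$ and put $\Sigma=\partial\Omega_t\cap\{d_\sigma<L/2\}$.

Let $t_i\downarrow t$. Since the sets are nested and $\mu$ is continuous at $t$, we have $\Omega_{t_i}\to\Omega_t$ in $L^1$. By Lemma \ref{local}(ii), the boundaries converge smoothly and with multiplicity one on compact subsets of $\{d_\sigma<L-1\}$. So over $\Sigma'=\partial\Omega_t\cap\{d_\sigma<L-2\}$, the hypersurface $\partial\Omega_{t_i}$ is the normal graph of a function $f_i\geq0$, and $f_i\to0$ smoothly. Subtracting the two equations \eqref{EL} gives
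\[
\mL_if_i=t_i-t,
\]
where the coefficients of the linear operators $\mL_i$ converge smoothly to those of $\mL$. The region between $\Sigma'$ and the graph lies in $\Omega_{t_i}\setminus\Omega_t$. Hence
\[
\limsup_{i\to\infty}\int_{\Sigma'}\frac{f_i}{t_i-t}\,e^{-\beta d_\sigma}\leq\mu'(t)\leq CL .
\]
By interior elliptic estimates, a subsequence of $f_i/(t_i-t)$ converges smoothly on $\Sigma'\cap\{d_\sigma<L-3\}$ to a function $f$ with
\[
\mL f=1,\qquad0\leq f\leq CL\,e^{\beta d_\sigma}.
\]

To bound $f$ from below, take normal coordinates $y$ on $\Sigma'$ around a point with $d_\sigma<L-4$. The maximum principle holds for $\mL$ on the ball $\{|y|<r\}$ if $r$ is a small uniform constant. On this ball $\mL(r^2-|y|^2)\leq C$. Thus $f\geq(r^2-|y|^2)/C$, and so $f\geq c$ at the center.

Set $v=f/c$. Then (ii) holds. Since $\mL v$ is a uniform constant and $v\geq1$, the Harnack inequality and Schauder estimates give $|\nabla^kv|\leq B_kv$ on $\{d_\sigma<L-5\}$. So $\Sigma$ is bounded with the new weight. The rest of (iii) follows from Lemma \ref{local}, Step 1 and Theorem \ref{inheritance}.
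\end{proof}

The bounds in (ii) allow us to construct a closed second slice.

\begin{proposition}\label{second}
Let $R\geq1$. In Proposition \ref{first}, suppose that $L$ is sufficiently large in terms of $R$ and uniform constants. Let $Z$ be a point of $\sigma$ or, if $j=0$, possibly the whole of $\sigma$. Then there is a compact smooth domain $W\subset\Sigma$ such that:
\begin{enumerate}
\item the interior of $W$ contains every point of $\Sigma$ at distance at most $R$ from $Z$ in $N$;
\item $\partial W$ is empty, or it carries a further weight with which it satisfies $\mC(j+2,m-2,\lambda/4)$;
\item $\partial W$ is bounded and has mean curvature at most $C$ in $\Sigma$, with constants independent of $R$ and $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on $\Sigma$, with $\tilde\rho=\rho v$ and $\tilde w=\tilde\rho^{1/(j+1)}$. Let $\tau$ be the restriction to $\Sigma$ of a smoothing of $\dist_N(\cdot,Z)$, and let $U=\{\tau<L/3\}$. This set is relatively compact in $\Sigma$. For $R+2\leq r\leq L/5$, let $\tilde w_0$ be the minimum of $\tilde w$ on $\{\tau\leq r+2\}$. We may assume that this set is nonempty, since otherwise $W=\emptyset$ will do. For $0<\delta\leq1$ define
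\[
h=\frac{\eta}{v}-\delta\,\xi(\tau-r)\Big(1+\frac{\tilde w_0}{\tilde w}\Big),\qquad\eta=\delta\,\xi(r-\tau)\,e^{\delta(r-\tau)}.
\]
The first term vanishes where $\tau\geq r$ and the second where $\tau\leq r$. We have $v\geq1$ everywhere, and $\tilde w_0\leq\tilde w$ where $r\leq\tau\leq r+1$. So $h$ is tame, with constants independent of $\delta$, $r$ and $L$. Let $\Omega\subset U$ be an $h$-bubble in $U$ for the weight $\tilde\rho$.

By Lemma \ref{local}, $|h|\leq H_0$ on $\partial\Omega\cap\{\tau\leq L/4\}$. At the points of this set with $\tau\leq r$,
\[
|\nabla h+h\nabla\log v|=\frac{|\nabla\eta|}{v}\leq C\delta\,\frac{1+\eta}{v}\leq C\delta(1+H_0).
\]
At the points with $\tau\geq r$ we have $|\nabla h+h\nabla\log\tilde w|\leq C\delta$, as in Step 1 above. We fix a uniform $\delta$ for which $e(h)\leq\lambda/4$.

On $\{\tau\leq R+1\}$, Proposition \ref{first}(ii) gives
\[
h\geq\frac{\delta\,e^{\delta(r-R-1)}}{CL\,e^{C(R+2)}}.
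\]
We take $r=C(R+\log L)$, with a uniform constant so large that the right side exceeds $H_0$. This choice satisfies $r\leq L/5$ for large $L$. By Lemma \ref{local}(i), applied to the complement, the set $\{\tau\leq R+1\}$ lies in the interior of $\Omega$.

Next consider the set $\{\tau\leq r+2\}$. Its volume is at most $CLe^{Cr}$, and $1\leq v\leq CLe^{Cr}$ on it. The oscillation of $\log\rho$ on it is at most $Cr$, because either $Z$ is a point or $\rho=1$. Therefore
\[
\tilde w_0^{-(j+1)}\int_{\{\tau\leq r+2\}}\tilde\rho\leq CL^2e^{Cr}.
\]
Apply Lemma \ref{confinement} with the function $\tau-r-1$. It shows that $\tau\leq C(R+\log L)$ on $\overline\Omega\cap\{\tau\leq L/4\}$. So for large $L$, the set $W=\overline\Omega\cap\{\tau<L/4\}$ is a compact smooth domain satisfying (i), and $\partial W$ is a union of components of $\partial\Omega$.

On each component of $\partial W$, take a positive first eigenfunction of $\mL$ as the new weight. Its eigenvalue is nonnegative by stability, and it is at most $C$ by testing with a constant. Theorem \ref{inheritance} gives (ii). Lemma \ref{local}, the Harnack inequality and Schauder estimates give (iii).
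\end{proof}

When $m=2$ the second slice must be empty, which has the following consequence.

\begin{corollary}\label{neck}
Suppose that $m=2$. There are uniform constants $\ell$ and $D$ with the following property. Let $F$ be $1$-Lipschitz, and let $\sigma:[-\ell,\ell]\to N$ be a unit speed curve with $F(\sigma(s))=s$. Then there is a closed hypersurface $S\subset\{|F|<\ell\}$ of diameter at most $D$ with $S\cdot\sigma\neq0$.
\end{corollary}

\begin{proof}
Take $R=1$, fix $L$ as in Proposition \ref{second}, and let $\ell=\Lambda L$. Let $\Sigma$ be given by Proposition \ref{first}. For $z\in\Sigma\cap\sigma$, apply Proposition \ref{second} with $Z=\{z\}$. By Lemma \ref{bottom}(i), $\partial W$ is empty, so the component of $\Sigma$ through $z$ is closed. It satisfies $\mC(j+1,1,\lambda/2)$, and Lemma \ref{bottom}(ii) bounds its diameter. Only finitely many components meet $\sigma$. Since $\Sigma\cdot\sigma=\pm1$, one of them has nonzero intersection number with $\sigma$.
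\end{proof}

\section{Proof of the main theorem}\label{section4}

\subsection{Decomposition of a slice}
The following proposition is needed for $m=4$.

\begin{proposition}\label{decomposition}
Let $N^n$ be closed, connected and bounded, and suppose that it satisfies $\mC(j,2,\lambda)$. Then finitely many disjoint closed oriented hypersurfaces cut $N$ into pieces whose diameters in $N$ are at most a uniform constant.
\end{proposition}

\begin{proof}
\textbf{Step 1: we cut $N$ until no first homology is left.}
\vskip.1cm
Call a closed connected oriented embedded hypersurface \emph{good} if it is stable and minimal for the metric $\rho^{2/(n-1)}g$. Such a hypersurface satisfies \eqref{EL} with $h=0$, so $|H|\leq C$. By Theorem \ref{inheritance} it satisfies $\mC(j+1,1,\lambda/2)$, and Lemma \ref{bottom}(ii) applies to it.

Let $S_1,\dots,S_k$ be a maximal family of disjoint good hypersurfaces with connected complement. It exists because $k\leq b_1(N)$. Let $P$ be the compact manifold obtained by cutting $N$ along this family. We claim that $H^1(P)=0$.

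Suppose that $0\neq\alpha\in H^1(P)$. Since $H^1(\partial P)=0$, the class $\alpha$ lifts to $H^1(P,\partial P)\cong H_{n-1}(P)$. We obtain a class in $H_{n-1}(P)$ with nonzero image in $H_{n-1}(P,\partial P)$. Minimize weighted area in this class, as in \cite{CL}. The boundary of $P$ is minimal and $n\leq7$. So by the maximum principle \cite{SW,Whi} and interior regularity, the minimizer is an integer combination of boundary components and of good hypersurfaces in the interior. One of the latter is nonzero in $H_{n-1}(P,\partial P)$, and hence does not separate $P$. This contradicts maximality and proves the claim.

Glue copies of $P$ along the Cayley tree of the free group on $k$ generators to form a covering $\hat N\to N$. By the Mayer--Vietoris sequence, $H_1(\hat N;\mathbb R)=0$. With the lifted weights, $\hat N$ is complete and bounded and satisfies $\mC(j,2,\lambda)$. We regard $P$ as a subset of $\hat N$. Let $\ell$ and $D$ be the constants of Corollary \ref{neck} for $\hat N$. By Lemma \ref{bottom}(ii), we may enlarge $D$ so that every component of $\partial P$ has diameter at most $D$ in $\hat N$.

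\vskip.2cm
\textbf{Step 2: connected subsets of annuli in $\hat N$ are small.}
\vskip.1cm
Fix $x_0\in\hat N$ and put $d_0=\dist(x_0,\cdot)$. Suppose that $p$ and $q$ are joined by a path $\omega$ in $\{r\leq d_0\leq r+2D+4\}$. We claim that
\begin{equation}\label{small}
\dist(p,q)\leq4\ell+5D+8 .
\end{equation}
This is clear if $r\leq2\ell$. Otherwise let $\sigma_p$ and $\sigma_q$ be minimizing geodesics from $x_0$ to $p$ and $q$. Apply Corollary \ref{neck} to $F=d_0-r+\ell$ and to the part of $\sigma_p$ on which $|F|\leq\ell$. The resulting hypersurface $S$ lies in $\{r-2\ell<d_0<r\}$. So $S$ misses $\omega$, and $S\cdot\sigma_p\neq0$. The loop formed by $\sigma_p$, $\omega$ and $\sigma_q$ has intersection number zero with $S$, because $H_1(\hat N;\mathbb R)=0$. Hence $S$ also meets $\sigma_q$. Both $p$ and $q$ are therefore within distance $2\ell+2D+4$ of $S$, and \eqref{small} follows.

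\vskip.2cm
\textbf{Step 3: we cut $P$ along level sets.}
\vskip.1cm
Smooth $d_0$ on $P$ and modify it in thin disjoint collars of the boundary components. This gives a smooth function $f$ that is locally constant near $\partial P$ and satisfies $|f-d_0|\leq D+1$. For each integer $i$ choose a regular value $t_i\in(i,i+1)$. The sets $f^{-1}(t_i)$ are closed hypersurfaces in the interior of $P$. Each component of $f^{-1}([t_i,t_{i+1}])$ lies in an annulus of width $2D+4$, so \eqref{small} bounds its diameter. The hypersurfaces $f^{-1}(t_i)$, together with $S_1,\dots,S_k$, give the required decomposition of $N$.
\end{proof}

\subsection{Filling the second slice}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ has a metric with $C_m>0$. Its universal cover $X$ is complete, orientable and bounded, and it satisfies $\mC(0,m,\lambda)$ for some $\lambda>0$. Since $H_7(X)=0$, it is noncompact. The deck group acts cocompactly, so $X$ contains a geodesic line $\sigma:\mathbb R\to X$. The Busemann function
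\[
F(x)=\lim_{s\to\infty}\big(\dist(x,\sigma(-s))-s\big)
\]
is $1$-Lipschitz and satisfies $F(\sigma(s))=s$. Because $H_6(X)=0$ and $\sigma$ is proper, every compact $6$-cycle has intersection number zero with $\sigma$. If $m=2$, this already contradicts Corollary \ref{neck}. So let $m\in\{3,4\}$.

There is a nondecreasing function $\Phi$ such that, for $i\geq8-m$, every $i$-cycle in $X$ of diameter at most $r$ bounds within distance $\Phi(r)$ of its support. Indeed, the image of $H_i(B(x,r))\to H_i(B(x,r+1))$ is finitely generated, so by \eqref{acyclic} it vanishes in some larger ball. Cocompactness makes the radius of that ball independent of $x$.

Let $R\geq1$, and take $L\geq R$ large. Apply Propositions \ref{first} and \ref{second} with $Z=\sigma([-\Lambda L,\Lambda L])$. By Proposition \ref{first}(i), the rest of the line is at distance at least $L$ from $\Sigma$. We obtain a compact hypersurface $W\subset X$ such that
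\begin{equation}\label{link}
W\cdot\sigma=\pm1,\qquad\dist(\partial W,\sigma)\geq R .
\end{equation}
Each component $N$ of $\partial W$ is a closed bounded $5$-manifold satisfying $\mC(2,m-2,\lambda/4)$, with constants independent of $R$ and $L$. We claim that $N$ bounds within distance $R_0$ of itself in $X$, where $R_0$ does not depend on $R$ or $L$.

If $m=3$, Lemma \ref{bottom}(ii) bounds the diameter of $N$ by a uniform constant $D'$. We may take $R_0=\Phi(D')$.

If $m=4$, Proposition \ref{decomposition} writes the fundamental cycle of $N$ as $\sum_aV_a$, where each $V_a$ has diameter at most a uniform constant $D'$. Let $Y_b$ be the components of the cutting hypersurfaces. Then $\partial V_a=\sum_b\epsilon_{ab}Y_b$, with $\sum_a\epsilon_{ab}=0$ for each $b$. Each $Y_b$ is a $4$-cycle of diameter at most $D'$. So $Y_b=\partial T_b$ for a chain $T_b$ within distance $\Phi(D')$ of $Y_b$. The chains
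\[
V_a-\sum_b\epsilon_{ab}T_b
\]
are $5$-cycles of diameter at most $D'+2\Phi(D')$, and their sum is $N$. Filling each of them proves the claim with $R_0=\Phi(D')+\Phi\big(D'+2\Phi(D')\big)$.

Now choose $R>R_0$. By the claim and \eqref{link}, we have $\partial W=\partial T$ for a compact chain $T$ disjoint from $\sigma$. Then $W-T$ is a compact $6$-cycle whose intersection number with $\sigma$ is $\pm1$. This contradiction proves the theorem.
\end{proof}

\end{document}
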